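\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\tC}{\widetilde{C}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{ex}[subsection]{Example}
\newtheorem{con}[subsection]{Conventions}

\makeatletter
\let\c@equation=\c@subsection
\renewcommand{\theequation}{\thesubsection}
\makeatother

\begin{document}

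\title[The tautological ring of a Prym variety]
{The tautological ring of a very general Prym variety via odd arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Abel--Prym curve generates a tautological subring of the Chow ring of a Prym variety.
We determine this ring for a very general Prym variety of any dimension $p$.
It has an explicit monomial basis, and its dual is the space of polynomials of weight $p$ on odd formal arcs in the plane.
As an application we prove that on every Prym variety the $s$-th Beauville component of the Abel--Prym curve is algebraically trivial when $3s\geq 2p$.
\end{abstract}

\maketitle

\section{Introduction}

Beauville \cite{B2} attached to a curve the ring of cycles on its Jacobian that can be obtained from the curve by the natural operations.
Polishchuk \cite{P1,P2} showed that a differential operator of order two acts on this \emph{tautological ring}.
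He used it to produce relations and conjectured that a generic curve has no others.
Arap \cite{A} carried the construction over to Prym varieties, with the Abel--Prym curve in place of the curve, and found generators modulo algebraic equivalence.
This leaves the problem of finding the relations, and of deciding which generators are needed.
Here we solve this problem modulo rational equivalence, in every dimension.
The analogue of Polishchuk's operator joins two copies of the curve, or one copy to itself.
We will see that it is dual to a linear vector field on a space of formal arcs in the plane.
Nilpotence of the operator then forbids poles on that space, which bounds the ring from above.
Degenerations to trees of elliptic curves show that the bound is attained.
It follows that on a Prym variety of dimension $p$ the Beauville components of the Abel--Prym curve are algebraically trivial from index $2p/3$ on.
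The best earlier bound that we know of, in \cite{A}, is $p-1$.

\begin{con}
We work over $\mathbb{C}$.
Chow groups have rational coefficients, and $\sim$ denotes algebraic equivalence.
The indices $k$ and $l$ always run over odd positive integers.
\end{con}

\section{Tautological classes on Prym varieties}
\label{sec:taut}

For background on Prym varieties and the Fourier transform we refer to \cite[Chapters 12 and 16]{BL}.
Let $\tC\to C$ be a connected \'etale double cover of a smooth projective curve of genus $p+1\geq 2$, with involution $\iota$.
The Prym variety $P$ is the image of $1-\iota$ in the Jacobian of $\tC$, and it has dimension $p$.
The polarization of the Jacobian restricts to twice a principal polarization of $P$.
Let $\theta\in\CH^1(P)$ be the symmetric class of the latter.
The Poincar\'e class on $P\times P$ is $c=m^*\theta-\pr_1^*\theta-\pr_2^*\theta$, where $m$ is the addition.

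The kernel of the norm map has two components, one of which is $P$.
Fix a point $\epsilon$ of order two in the other one.
The Abel--Prym map is
\[
\alpha:\tC\to P,\qquad \alpha(x)=x-\iota x+\epsilon ,
\]
and it satisfies $\alpha\circ\iota=-\alpha$.
The cycle $Z=\alpha_*[\tC]$ is numerically equivalent to $2\theta^{p-1}/(p-1)!$.

\begin{dfn}
The group $\CH^i_{(j)}(P)$ consists of the classes in $\CH^i(P)$ on which $n^*$ acts as $n^{2i-j}$ for all integers $n$.
We call $j$ the \emph{level}.
The Fourier transform is $\CF(z)=\pr_{2*}(\pr_1^*z\cdot e^{c})$.
\end{dfn}

By \cite{B1} the Chow ring is the direct sum of these groups, $\CF$ preserves the level, and $\CF^2=(-1)^p(-1)^*$.
We write $Z_{(s)}$ for the component of $Z$ of level $s$.

\begin{dfn}
The tautological ring $R(P)$ is the smallest subalgebra of $\CH^*(P)$ that contains $Z$ and is preserved by $\CF$ and by all $n^*$.
\end{dfn}

Let $\ell=(\alpha\times 1)^*c\in\CH^1(\tC\times P)$, and let $K$ be the pullback of the canonical class of $\tC$.
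We have $\iota^*\ell=-\ell$ and $K^2=0$.
For a polynomial $G$ in $\ell$ and $K$ put $\langle G\rangle=\frac12\pr_{P*}G$.
This vanishes if $G$ is odd in $\ell$.
Define
\[
u_k=\langle \ell^{k+1}\rangle\in\CH^{k}_{(k-1)}(P),
\qquad
v_k=\langle K\ell^{k-1}\rangle\in\CH^{k-1}_{(k-1)}(P).
\]
Then $v_1=2p$, and
\begin{equation}
\label{eq:FZ}
\CF(Z)=\pr_{P*}e^{\ell}=\sum_k \frac{2u_k}{(k+1)!}.
\end{equation}
Thus $Z_{(s)}=0$ for odd $s$, and $\CF(Z_{(k-1)})$ is a nonzero multiple of $u_k$.
A symmetric divisor class is determined by its numerical class, and $\CF(\theta^{p-1}/(p-1)!)=-\theta$.
Hence $u_1=-2\theta$.
The restriction of $\ell$ to a point of $\tC$ lies in $\Pic^0(P)$, so $v_k\sim 0$ for $k\geq 3$.

\subsection{The Polishchuk operator}
Consider the operator
\[
\DD(z)=\CF\big(\theta\cdot\CF^{-1}z\big).
\]
It lowers the codimension by one and preserves the level.
Together with $\theta$ it generates an action of $\mathfrak{sl}_2$, and
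\begin{equation}
\label{eq:weyl}
\CF=e^{-\theta}\circ e^{-\DD}\circ e^{-\theta}\circ(-1)^*;
\end{equation}
see \cite{B3}.
The next lemma is the counterpart for Prym varieties of Polishchuk's formula in \cite{P2}.
A prime denotes the derivative in $\ell$.

\begin{lem}
\label{lem:gluing}
Let $G_1,\dots,G_r$ be polynomials in $\ell$ and $K$ that are even in $\ell$. Then
\[
\DD\prod_a\langle G_a\rangle
=\frac12\sum_a\langle KG_a''\rangle\prod_{e\neq a}\langle G_e\rangle
-\sum_{a<b}\langle G_a'G_b'\rangle\prod_{e\neq a,b}\langle G_e\rangle .
\]
\end{lem}

\begin{proof}
Let $\Delta$ and $\Delta^\iota$ be the graphs of the identity and of $\iota$ in $\tC\times\tC$.
The Poincar\'e class of the Jacobian restricts to $2c$ on $P\times P$.
Its pullback by the Abel--Jacobi maps is $-\Delta$, up to classes pulled back from the factors.
Applying $1-\iota^*$ in both variables gives
\[
(\alpha\times\alpha)^*c=-(\Delta-\Delta^\iota).
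\]
The two graphs are disjoint, and $c$ restricts to $2\theta$ on the diagonal.
Restriction to $\Delta$ therefore gives $\alpha^*\theta=K/2$.

As a correspondence, $\DD$ acts on $\CH^*(\tC^r\times P)$.
This action is linear over $\CH^*(\tC^r)$ and commutes with push-forward to $P$.
For integers $n_1,\dots,n_r$ let $f:\tC^r\to P$ be the map $\sum n_a\alpha(x_a)$, with graph $\Gamma_f$.
Then $\CF(\Gamma_f)=\exp(\sum n_a\ell_a)$, where $\ell_a$ is the class $\ell$ in the $a$-th variable.
Since $\theta\cdot\Gamma_f=f^*\theta\cdot\Gamma_f$, the operator $\DD$ multiplies this exponential by
\[
f^*\theta=\frac12\sum_a n_a^2K_a-\sum_{a<b}n_an_b(\Delta_{ab}-\Delta^\iota_{ab}).
\]
Compare coefficients of monomials in the $n_a$.
On polynomials in the $\ell_a$ we find
\[
\DD=\frac12\sum_a K_a\frac{\partial^2}{\partial\ell_a^2}
-\sum_{a<b}(\Delta_{ab}-\Delta^\iota_{ab})\frac{\partial^2}{\partial\ell_a\partial\ell_b}.
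\]
Apply this to $2^{-r}\prod G_a$ and push forward to $P$.
The polynomial $G_b'$ is odd, so $\Delta_{ab}$ and $-\Delta^\iota_{ab}$ contribute equally.
This gives the formula.
\end{proof}

\begin{prop}
\label{prop:generation}
The ring $R(P)$ is generated by the classes $u_k$ and $v_k$.
\end{prop}

\begin{proof}
The algebra that they generate contains $\theta$ and is preserved by all $n^*$.
It is preserved by $\DD$ by Lemma \ref{lem:gluing}, and hence by $\CF$ by \eqref{eq:weyl}.
It contains $Z$ by \eqref{eq:FZ}.
Conversely, $R(P)$ contains the $u_k$ by \eqref{eq:FZ}, and in particular $\theta$.
So it is preserved by $\DD$ and contains $\DD u_k=\binom{k+1}{2}v_k$.
\end{proof}

\section{Polishchuk relations and odd arcs}
\label{sec:relations}

\begin{notation}
Let $\Lambda=\QQ[u_1,u_3,u_5,\dots,v_3,v_5,\dots]$ be the polynomial ring, graded by codimension and level as above.
We keep the convention $v_1=2p$.
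\end{notation}

By Lemma \ref{lem:gluing} the surjection $\Lambda\to R(P)$ intertwines $\DD$ with
\begin{align*}
\partial={}&\sum_k\binom{k+1}{2}v_k\partial_{u_k}
-\frac12\sum_{k,l}(k+1)(l+1)u_{k+l-1}\partial_{u_k}\partial_{u_l}\\
&-\sum_{k}\sum_{l\geq 3}(k+1)(l-1)v_{k+l-1}\partial_{u_k}\partial_{v_l}.
\end{align*}

\begin{dfn}
The space $I_p\subset\Lambda$ of \emph{Polishchuk relations} is spanned by the elements $\partial^nM$, where $n\geq0$ and $M$ is a monomial of codimension greater than $p$.
\end{dfn}

These relations hold on every Prym variety of dimension $p$.

\begin{ex}
For $p=3$ we have $\partial(u_1u_3)=6u_1v_3-2u_3$.
So $u_3=3u_1v_3$ on every Prym threefold.
\end{ex}

\begin{dfn}
A monomial $u_{k_1}\cdots u_{k_a}v_{l_1}\cdots v_{l_b}$ of $\Lambda$ is \emph{admissible} if
\[
k_1+\dots+k_a+l_1+\dots+l_b\leq p.
\]
\end{dfn}

An \emph{odd arc} is a pair of power series
\[
x(t)=\sum_k x_kt^k,\qquad y(t)=\sum_k y_kt^k .
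\]
Let $\OO=\QQ[x_1,y_1,x_3,y_3,\dots]$ be the ring of functions on odd arcs.
Give $x_k$ and $y_k$ weight $k$, and let $\OO_p$ be the part of weight $p$.
Replace $u_k$ by $y_k$ and $v_l$ by $x_l$, and complete the weight by a power of $x_1$.
This is a bijection from the admissible monomials to the monomials of $\OO_p$.

\begin{dfn}
\label{dfn:series}
The series $U(z)=\sum_k U_kz^{k+1}$ and $V(z)=\sum_{k\geq3}V_kz^{k-1}$, with coefficients in $\OO[x_1^{-1}]$, are defined by
\begin{equation}
\label{eq:UV}
U'(x(t))=y(t),\qquad V(x(t))=\frac12\log\frac{\dot x(t)}{x_1}.
\end{equation}
The \emph{arc series} is the formal sum
\[
\EE=x_1^p\exp\Big(\sum_kU_ku_k+\sum_{k\geq3}V_kv_k\Big).
\]
\end{dfn}

A linear form $\varphi$ on $\Lambda$ that vanishes in large codimension can be applied to $\EE$.
The result is an element $\varphi(\EE)$ of $\OO[x_1^{-1}]$.

\begin{thm}
\label{thm:main}
Let $P$ be the Prym variety of a very general \'etale double cover of a curve of genus $p+1$.
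\begin{enumerate}
\item The kernel of $\Lambda\to R(P)$ is $I_p$.
\item The admissible monomials form a basis of $R(P)$.
\item The map $\varphi\mapsto\varphi(\EE)$ is an isomorphism $R(P)^\vee\cong\OO_p$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $R^i_{(j)}$ be the part of $R(P)$ of codimension $i$ and level $j$.
Counting admissible monomials gives
\[
\sum_{p,i,j}\dim R^i_{(j)}\,t^pa^{p-i}b^{i-j}=\prod_{k}\frac1{(1-at^k)(1-bt^k)},
\]
where the term with $p=0$ is $1$.
For $p=1,\dots,8$ the dimension of $R(P)$ is $2,3,6,9,14,22,32,46$.
The theorem also shows that $Z_{(s)}\neq0$ exactly when $s$ is even and $0\leq s\leq p-1$.
\end{rem}

\begin{cor}
\label{cor:generators}
Let $s\geq0$ be even.
\begin{enumerate}
\item For very general $P$, a minimal set of generators of $R(P)$ consists of the $u_{s+1}$ with $3s<2p$ and the $v_{s+1}$ with $0<3s\leq 2p$.
\item On every Prym variety of dimension $p$ we have $Z_{(s)}\sim0$ for $3s\geq2p$.
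\end{enumerate}
\end{cor}

In particular, modulo algebraic equivalence the tautological ring is generated by $\lceil p/3\rceil$ classes.

The proof of the theorem closes the following circle of inequalities:
\begin{align*}
\dim R(P)&\leq\dim\Lambda/I_p&&\text{Proposition \ref{prop:generation}}\\
&\leq\dim\OO_p&&\text{Proposition \ref{prop:upper}}\\
&\leq\dim R(P)&&\text{Proposition \ref{prop:lower}.}
\end{align*}
Section \ref{sec:field} is formal and gives the second line.
Section \ref{sec:trees} is geometric and gives the third.

\section{The Polishchuk operator as a vector field}
\label{sec:field}

We begin with two properties of the coefficients in Definition \ref{dfn:series}.

\begin{lem}
\label{lem:coefficients}
The elements $U_k$ $(k\geq1)$ and $V_k$ $(k\geq3)$ have weight zero and are algebraically independent.
\end{lem}

\begin{proof}
Rescaling $t$ does not change $U$ or $V$, which gives the first claim.
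For the second, take any even series $U$ and $V$ without constant term.
Let $x(t)$ be the inverse of the odd series $\int_0^xe^{-2V(z)}\,dz$, and put $y=U'(x)$.
This odd arc has $x_1=1$ and satisfies \eqref{eq:UV}.
So the coefficients can take arbitrary values.
\end{proof}

\begin{dfn}
The \emph{shear} is the derivation $\XX=\sum_ky_k\,\partial/\partial x_k$ of $\OO[x_1^{-1}]$.
It satisfies $\XX x(t)=y(t)$ and $\XX y(t)=0$.
\end{dfn}

\begin{lem}
\label{lem:shear}
We have $\partial\EE=\XX\EE$.
\end{lem}

\begin{proof}
We use the bracket formally, with $\langle z^{k+1}\rangle=u_k$, $\langle Kz^{k-1}\rangle=v_k$ and $K^2=0$.
Then $\EE=x_1^pe^{\langle G\rangle}$ for $G=U+KV$.
The operator $\partial$ is given by the rule in Lemma \ref{lem:gluing}, so
\[
\partial\EE=\tfrac12\big\langle KG''-(G')^2\big\rangle\,\EE
=\Big\langle-\tfrac12(U')^2+K\big(\tfrac12U''-U'V'\big)\Big\rangle\,\EE .
\]
Now apply $\XX$ to the two equations \eqref{eq:UV}.
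The first gives $\XX U'+U''U'=0$.
For the second we use $\dot y/\dot x=U''(x)$.
The result is
\[
\XX U=-\tfrac12(U')^2,\qquad
\XX V=\tfrac12U''-U'V'-\frac{y_1}{2x_1}.
\]
Finally $\XX x_1^p=p(y_1/x_1)x_1^p$.
This cancels the contribution of the last term of $\XX V$, because $\langle K\rangle=2p$.
\end{proof}

\begin{rem}
The formulas for $\XX U$ and $\XX V$ are the Hamilton--Jacobi and transport equations of a free particle.
The first accounts for joining two copies of the curve.
The term $U''$ in the second accounts for joining a copy to itself.
\end{rem}

\begin{prop}
\label{prop:upper}
The map $\varphi\mapsto\varphi(\EE)$ embeds $(\Lambda/I_p)^\vee$ in $\OO_p$.
\end{prop}

\begin{proof}
Let $\varphi$ vanish on $I_p$, and put $F=\varphi(\EE)$.
By Lemma \ref{lem:coefficients} the element $F$ has weight $p$ and determines $\varphi$.
It remains to show that $F$ has no pole along $x_1=0$.

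We have $\varphi\circ\partial^{p+1}=0$.
On monomials of codimension at most $p$ this holds for degree reasons, and on the others it holds by the definition of $I_p$.
Lemma \ref{lem:shear} now gives $\XX^{p+1}F=0$.

Suppose that $F=x_1^{-n}H$, where $n\geq1$ and $H\in\OO$ is not divisible by $x_1$.
Then
\[
\XX F=x_1^{-n-1}\big(-ny_1H+x_1\XX H\big)
\]
has a pole of order exactly $n+1$.
By induction no power of $\XX$ annihilates $F$, which is a contradiction.
\end{proof}

\section{Degeneration to trees of elliptic curves}
\label{sec:trees}

We now show that the admissible monomials are independent.
Degenerations to curves of compact type were used to detect tautological cycles by Fakhruddin \cite{F} and Yin \cite{Y}.
The triangularity argument is modelled on Miller's proof that the kappa classes are stably independent \cite{Mi}.

We use the following standard facts \cite[Section 3.1]{V1}.
Let $X\to B$ be a smooth projective morphism to a smooth variety, and let $z\in\CH^*(X)$.
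The set of $b$ with $z|_{X_b}=0$ is a countable union of closed subsets.
If this set is all of $B$, then $z$ vanishes over a dense open subset of $B$.

\begin{notation}
Fix an elliptic curve $E$ and a very general point $(a_1,\dots,a_p)\in E^p$.
Let $\theta_i$ and $A_i$ be the pullbacks of $[0]$ and $[a_i]-[0]$ from the $i$-th factor of $E^p$.
Any product of two of these classes with the same index is zero.
On $E\times E$ put $\delta=\Delta-0\times E-E\times0$.
\end{notation}

\begin{lem}
\label{lem:independent}
The classes $\prod_{i\in I}\theta_i\prod_{j\in J}A_j$, for disjoint subsets $I$ and $J$ of $\{1,\dots,p\}$, are linearly independent in $\CH^*(E^p)$.
\end{lem}

\begin{proof}
This is the argument of Bloch and Srinivas \cite{BS}.
Take a linear relation with coefficients $\gamma_{I,J}$.
Let the point $a$ vary in a second copy $B$ of $E^p$, and replace each $A_j$ by the class $\delta$ on the two $j$-th factors.
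We obtain a correspondence $z\in\CH^*(B\times E^p)$ which vanishes over a dense open subset of $B$.
Hence the image of $z^*:H^*(E^p)\to H^*(B)$ vanishes on that open subset.
It therefore contains no nonzero holomorphic form.

Let $\omega$ be a nonzero holomorphic one-form on $E$.
Apply $z^*$ to the exterior product which has $1$ in the positions $I$, the form $\omega$ in the positions $J$, and the class of a point elsewhere.
The correspondence $\delta$ is the projector onto $H^1(E)$, so the result is $\pm\gamma_{I,J}\bigwedge_{j\in J}\omega_j$.
Thus $\gamma_{I,J}=0$.
\end{proof}

\begin{dfn}
Divide $\{1,\dots,p\}$ into intervals, and write $j\prec i$ if $j<i$ and both lie in the same interval.
The associated \emph{tree} $C_0$ is a union of copies $E_0,E_1,\dots,E_p$ of $E$.
If $i$ is the first element of its interval, the origin of $E_i$ is attached to $E_0$, at a different point for each interval.
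Otherwise it is attached to the point $a_{i-1}$ of $E_{i-1}$.
We put $S_i=\sum_{j\prec i}A_j$.
\end{dfn}

The curve $C_0$ is stable of genus $p+1$.
It has an \'etale double cover $\tC_0$ which is connected over $E_0$ and splits into two sheets over the other components.
The curve $\tC_0$ is again of compact type.

\begin{lem}
\label{lem:specialization}
Suppose that an element of $\Lambda$ vanishes on the Prym varieties of all smooth covers.
Then for every tree it vanishes under the substitution
\[
u_k\mapsto-k(k+1)\sum_{i=1}^p\theta_iS_i^{k-1},\qquad
v_k\mapsto2\sum_{i=1}^pS_i^{k-1}.
\]
\end{lem}

\begin{proof}
Choose a smoothing $\mathcal{C}\to B$ of $C_0$ over a smooth pointed curve, with smooth total space.
After passing to an \'etale neighbourhood of the base point, $\tC_0$ extends to an \'etale double cover $\widetilde{\mathcal{C}}\to\mathcal{C}$.
We may also assume that $\widetilde{\mathcal{C}}\to B$ has a section.
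Its relative Jacobian is an abelian scheme, and the image of $1-\iota$ is an abelian subscheme $\mathcal{P}$.
Let $\mathcal{L}$ be the restriction of a Poincar\'e bundle to the smooth variety $\widetilde{\mathcal{C}}\times_B\mathcal{P}$.

The class $\frac12(1-\iota^*)c_1(\mathcal{L})$ restricts to $\pm\ell$ on the smooth fibres.
The sign does not affect even powers, so we denote this class by $\ell$ as well.
Together with the class $K$ of the relative dualizing sheaf, it extends $u_k$ and $v_k$ to $\mathcal{P}$.
By specialization, our element vanishes on the central fibre.
It remains to compute $u_k$ and $v_k$ there.

The involution acts by a translation on the component $\widetilde E_0$ over $E_0$.
So the central fibre of $\mathcal{P}$ is $E^p$.
The point $(z_i)$ is the line bundle which is $\OO_E(z_i-0)$ on $E_i$ in the first sheet, its inverse in the second sheet, and trivial on $\widetilde E_0$.
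Let $\delta_i$ be the class $\delta$ on the product of $E_i$ with the $i$-th factor of $E^p$.
It restricts to $0$ at the origin of $E_i$ and to $A_i$ at the point $a_i$.
Matching the restrictions at the nodes shows that $\ell$ is zero on $\widetilde E_0\times E^p$ and is $\pm(\delta_i+S_i)$ on the two copies of $E_i\times E^p$.

The class $\delta_i$ pushes forward to $0$ on $E^p$, its square pushes forward to $-2\theta_i$, and its cube vanishes.
This gives the formula for $u_k$.
On each component, $K$ is the sum of the points lying over nodes.
Every node occurs twice in this way, and $\ell$ equals $\pm S_i$ at the two nodes over the origin of $E_i$.
This gives the formula for $v_k$.
\end{proof}

\begin{prop}
\label{prop:lower}
For very general $P$ the admissible monomials are linearly independent in $\CH^*(P)$.
\end{prop}

\begin{proof}
The moduli space of covers is irreducible, and there are only countably many rational combinations of admissible monomials.
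So it suffices to show that no nontrivial combination $N$ vanishes for all smooth covers.

Among the monomials occurring in $N$, choose one with the largest number of factors.
Write it as $M=w_1\cdots w_r$, where $w_e$ is $u_{k_e}$ or $v_{k_e}$.
Since $M$ is admissible, there is a tree with intervals $T_1,\dots,T_r$ of lengths $k_1,\dots,k_r$ and with all other intervals of length one.
Let $i_e$ be the last element of $T_e$, and set
\[
\mu_e=\theta_{i_e}\prod_{j\prec i_e}A_j\quad\text{if }w_e=u_{k_e},
\qquad
\mu_e=\prod_{j\prec i_e}A_j\quad\text{if }w_e=v_{k_e}.
\]
No $\mu_e$ equals $1$, because $v_1$ is not a variable of $\Lambda$.
Perform the substitution of Lemma \ref{lem:specialization}.
For $M'\in\Lambda$ let $\varphi(M')$ be the coefficient of $\mu_1\cdots\mu_r$ in the image of $M'$.
This is well defined by Lemma \ref{lem:independent}.

Each variable of $\Lambda$ goes to a sum of terms, each of which involves only one interval.
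Hence $\varphi$ vanishes on monomials with fewer than $r$ factors.
For a monomial with exactly $r$ factors, each $\mu_e$ must come from a single factor.
Counting the classes $\theta$ and $A$ in $\mu_e$ shows that this factor is $w_e$.
Moreover $\mu_e$ does occur in the image of $w_e$, since
\[
S_{i_e}^{k_e-1}=(k_e-1)!\prod_{j\prec i_e}A_j .
\]
So $\varphi(M)\neq0$, while $\varphi$ vanishes on all the other monomials of $N$.
Thus $\varphi(N)\neq0$, and Lemma \ref{lem:specialization} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}
The theorem follows directly from the two bounds.
For the corollary we also need the following lemma, which is proved in Appendix \ref{app:poles}.

\begin{lem}
\label{lem:poles}
Let $k=2n+1$.
The order of the pole of $U_k$ along $x_1=0$ is $3n+1$.
If $n\geq1$, the order of the pole of $V_k$ is $3n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
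The number of admissible monomials is $\dim\OO_p$.
By Propositions \ref{prop:upper} and \ref{prop:lower} we have
\[
\dim\OO_p\leq\dim R(P)\leq\dim\Lambda/I_p\leq\dim\OO_p .
\]
So the surjection $\Lambda/I_p\to R(P)$ and the embedding of Proposition \ref{prop:upper} are isomorphisms, and the admissible monomials form a basis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generators}]
The variables of $\Lambda$ have distinct bidegrees.
Hence $u_k$ is needed as a generator of $\Lambda/I_p$ if and only if the linear form $\varphi$ that extracts the coefficient of $u_k$ vanishes on $I_p$.
For this form $\varphi(\EE)=x_1^pU_k$.
By Theorem \ref{thm:main}(3) and Lemma \ref{lem:coefficients}, it vanishes on $I_p$ if and only if $x_1^pU_k$ is a polynomial.
Write $k=s+1=2n+1$.
By Lemma \ref{lem:poles} the condition is $3n+1\leq p$, that is, $3s<2p$.
In the same way $v_k$ is needed if and only if $3n\leq p$.
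This proves (1).

Now let $3s\geq2p$.
Modulo $I_p$, the variable $u_k$ is a combination of products of at least two variables, all of the same bidegree as $u_k$.
The codimension of a monomial minus its level is its number of factors $u$.
So each of these products has exactly one factor $u$ and at least one factor $v$.
The relations $I_p$ hold on every Prym variety, and the classes $v_3,v_5,\dots$ are algebraically trivial.
Thus $u_k\sim0$, and $Z_{(s)}\sim0$ by \eqref{eq:FZ}.
\end{proof}

\section{Final remarks}

Theorem \ref{thm:main} is the analogue of Polishchuk's conjecture for Prym varieties and rational equivalence.
It does not determine the tautological ring modulo algebraic equivalence.
That ring is a quotient of $R(P)/(v_3,v_5,\dots)$.
By Corollary \ref{cor:generators}, the bound $3s\geq2p$ is the best that the ideal $(v_3,v_5,\dots)$ can give.
However, the analogue of Polishchuk's conjecture for algebraic equivalence fails in dimension four.

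\begin{prop}
For very general $P$ of dimension four, the class $u_3$ is algebraically trivial but does not lie in the ideal $(v_3,v_5,\dots)$ of $R(P)$.
\end{prop}

The first assertion is a consequence of Donagi's work \cite{D} and of a calculation of the kind made in \cite{A}.
We do not claim it as new.

\begin{proof}
The second assertion follows from Corollary \ref{cor:generators}(1).
For the first, choose a general map $C\to\PP^1$ of degree four.
Let $X\subset\tC^{(4)}$ be the curve of divisors that push forward to its fibres.
We use two results of \cite[Sections 2 and 5]{D}.
First, $X$ is a disjoint union of two \'etale double covers $\tC_1$ and $\tC_2$ of curves of genus five, each with polarized Prym variety $(P,\theta)$.
Second, the general fibre of the Prym map in this dimension is irreducible.
Hence the classes $u_3^{(1)}$ and $u_3^{(2)}$ of these two covers are algebraically equivalent to $u_3$.

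Define $\beta:X\to P$ by $\beta(\sum x_a)=\sum\alpha(x_a)$, and put $\lambda=(\beta\times1)^*c$.
The map $\beta$ is odd, and $\operatorname{End}(P)=\mathbb{Z}$.
So on $\tC_i\times P$ the class $\lambda$ is a rational multiple $r_i$ of the class $\ell$ of $\tC_i$.
Let $Q_n$ be the push-forward of $\frac12\ell^n$ from $\tC\times P$ to $\PP^1\times P$.
The push-forward of $\lambda^4$ to $\PP^1\times P$ is $16(3Q_2^2-2Q_4)$.
Indeed, after pulling back to the Galois closure of $\tC\to\PP^1$, this is the identity
\[
\sum_{\pm}(\pm\ell_1\pm\ell_2\pm\ell_3\pm\ell_4)^4
=16\Big(3\Big(\sum\ell_a^2\Big)^2-2\sum\ell_a^4\Big).
\]
Write $Q_2=z+hu_1$, where $h$ is the class of a point of $\PP^1$.
The class $z$ is a combination of squares of classes in $\Pic^0(P)$, so $z\sim0$.
Pushing forward to $P$ gives
\[
r_1^4u_3^{(1)}+r_2^4u_3^{(2)}+16u_3=48zu_1\sim0 .
\]
Therefore $(r_1^4+r_2^4+16)u_3\sim0$.
\end{proof}

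Fakhruddin \cite{F} proved that $Z_{(2)}\not\sim0$ for very general $P$ of dimension at least five.
For Jacobians, nonvanishing in higher levels was obtained by Voisin \cite{V2}, in a range where the genus grows quadratically with the level.
We do not know whether $Z_{(s)}\not\sim0$ on a very general Prym variety for all even $s\geq4$ with $3s<2p$.
The degenerations of Section \ref{sec:trees} cannot decide this, since all the classes $A_j$ are algebraically trivial.

\appendix

\section{Proof of the lemma on poles}
\label{app:poles}

\begin{proof}[Proof of Lemma \ref{lem:poles}]
By \eqref{eq:UV}, the coefficient $U_k$ is linear in the variables $y$ and homogeneous of degree $-k$ in the variables $x$.
It has weight zero.
Consider one of its monomials,
\[
y_l\,x_{m_1}\cdots x_{m_r}\,x_1^{-N},\qquad m_a\geq3 .
\]
The degree gives $N=2n+1+r$, and the weight gives $N=l+\sum m_a\geq1+3r$.
So $r\leq n$ and $N\leq3n+1$.
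Equality holds only for $y_1x_3^nx_1^{-3n-1}$, which is also the only possible monomial in $x_1$, $x_3$ and $y_1$ alone.

The coefficient $V_k$ does not involve $y$, and it has degree $1-k$ and weight zero.
The same count gives $N=2n+r\geq3r$, so $N\leq3n$.
Equality holds only for $x_3^nx_1^{-3n}$, which is the only possible monomial in $x_1$ and $x_3$ alone.

To see that these two monomials occur, evaluate on the arc $x=t-t^3$, $y=t$.
The inverse series $t(z)$ satisfies $t=z+t^3$, so all its coefficients in odd degrees are positive.
On this arc
\[
U'(z)=t(z),\qquad V(z)=\tfrac12\log\big(1-3t(z)^2\big).
\]
Hence $U_k>0$ and $V_k<0$ there.
\end{proof}

\end{document}
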